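\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title[Stable determination of hyperelastic parameters]{Stable determination of hyperelastic parameters without geometric conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the isotropic elastic wave equation with quadratic nonlinearity in three dimensions. Under a priori smoothness bounds, the first two linearizations of the displacement-to-traction map determine the density and all five moduli with Lipschitz stability in a negative Sobolev norm, and hence with H\"older stability of every exponent below one. Nothing is assumed about the geodesics, the shape of the boundary or the values of the third order moduli. The same estimates hold when sources and receivers are confined to an arbitrarily small open set. In that setting the linear measurements alone satisfy no H\"older estimate.
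\end{abstract}
\maketitle

\section{Introduction}
Let $u$ be the displacement of an isotropic hyperelastic body in $\R^3$, with strain
$\varepsilon=\frac12(\nabla u+\nabla^Tu+\nabla^Tu\nabla u)$. If the reference configuration is free of stress, the stored energy has the expansion
\begin{equation}\label{energy}
W=\frac\lambda2(\tr\varepsilon)^2+\mu\tr\varepsilon^2+\frac{\sA}3\tr\varepsilon^3+\sB\tr\varepsilon\,\tr\varepsilon^2+\frac{\sC}3(\tr\varepsilon)^3+O(|\nabla u|^4),
\end{equation}
and the stress is $\sigma(u)=\partial W/\partial(\nabla u)$. Let $\rho$ be the density. We call $m=(\rho,\lambda,\mu,\sA,\sB,\sC)$ a \emph{medium} if its entries are smooth functions of $x$ and
\[
\rho>0,\qquad\mu>0,\qquad3\lambda+2\mu>0.
\]
The wavespeeds $c_P=\sqrt{(\lambda+2\mu)/\rho}$ and $c_S=\sqrt{\mu/\rho}$ satisfy $c_P>c_S$. For $\bullet=P,S$ we write $d_\bullet$ for the distance in the metric $g_\bullet=c_\bullet^{-2}\mathrm dx^2$.

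On a bounded smooth domain $\Omega$ with outer normal $\nu$, consider
\[
\begin{cases}
\rho\partial_t^2u-\nabla\cdot\sigma(u)=0&\text{in }(0,T)\times\Omega,\\
u=f&\text{on }(0,T)\times\partial\Omega,\\
u=\partial_tu=0&\text{at }t=0.
\end{cases}
\]
The displacement-to-traction map $\Lambda f=\sigma(u)\nu$ is defined for small smooth $f$ vanishing near $t=0$, see \cite{dHUW}. We use only
\[
\Lambda'f_1=\partial_{\epsilon_1}\Lambda(\epsilon_1f_1)|_{\epsilon_1=0},\qquad
\Lambda''(f_1,f_2)=\partial_{\epsilon_1}\partial_{\epsilon_2}\Lambda(\epsilon_1f_1+\epsilon_2f_2)|_{\epsilon_1=\epsilon_2=0},
\]
which do not depend on the remainder in \eqref{energy}. Objects attached to a second medium $\wt m$ carry a tilde. The measurement error is
\begin{equation}\label{delta}
\delta_r(m,\wt m)=\sup\Big(|\langle(\Lambda'-\wt\Lambda')f_1,f_0\rangle|+|\langle(\Lambda''-\wt\Lambda'')(f_1,f_2),f_0\rangle|\Big).
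\end{equation}
The supremum is over smooth $f_i$ with $\|f_i\|_{C^r}\le1$, where $f_1,f_2$ vanish near $t=0$ and $f_0$ vanishes near $t=T$. A larger $r$ gives a weaker norm on the data.

Our main result is the following.

\begin{theorem}\label{main}
Let $\mathcal M$ be a compact subset of $C^\infty(\overline\Omega;\R^6)$ consisting of media, and let $T>2\max_{\overline\Omega}d_S(\cdot,\partial\Omega)$ for each of them. For every $r$ there are $s$, depending only on $r$, and $C$ such that
\begin{equation}\label{lip}
\|m-\wt m\|_{H^{-s}(\R^3)}\le C\,\delta_r(m,\wt m),\qquad m,\wt m\in\mathcal M,
\end{equation}
where $m-\wt m$ is extended by zero. For every $j$ and every $0<\theta<1$,
\begin{equation}\label{holder}
\|m-\wt m\|_{C^j}\le C_{j,\theta}\,\delta_r(m,\wt m)^\theta,\qquad m,\wt m\in\mathcal M.
\end{equation}
\end{theorem}

Compactness of $\mathcal M$ expresses a priori bounds on the derivatives and on the ellipticity constants. Trapped geodesics, conjugate points and nonconvex boundaries are all allowed.

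The measurements need not surround the unknown region. Consider media on $\R^3$, always taken to be constant outside a compact set, and a nonempty bounded open set $O$. Now let $\Lambda$ map a small force $f\in C_c^\infty((0,T)\times O)$ to $u|_{(0,T)\times O}$, where $\rho\partial_t^2u-\nabla\cdot\sigma(u)=f$ with zero initial data. Define $\delta_r$ by \eqref{delta} with all $f_i\in C_c^\infty((0,T)\times O)$.

\begin{theorem}\label{small}
Let $K\subset\R^3\setminus\overline O$ be compact. Let $\mathcal M$ be a $C^\infty$-compact set of media on $\R^3$ which coincide outside $K$, and let $T>2\max_Kd_S(\cdot,O)$ for each of them. Then \eqref{lip} and \eqref{holder} hold.
\end{theorem}

This stability is produced by the nonlinearity.

\begin{theorem}\label{unstable}
Let $O$ be a ball, $K$ a closed ball disjoint from $\overline O$, and $T>0$. Every constant medium is the $C^\infty$ limit of two sequences of media $m_n^+\ne m_n^-$, equal to it outside $K$, whose linear measurements in $(0,T)\times O$ satisfy
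\[
\|\Lambda'_{m_n^+}-\Lambda'_{m_n^-}\|_{L^2\to L^2}=O\big(\|m_n^+-m_n^-\|_{C^0}^N\big)\qquad\text{for every }N.
\]
\end{theorem}

The inverse problem for the nonlinear elastic equation was studied in \cite{dHUW,UZ21,UZ24}. The closest earlier work, and our starting point, is that of Uhlmann and Zhai \cite{UZ26}. They prove uniqueness of $\rho,\lambda,\mu,\sA,\sB$ when both metrics are non-trapping, the boundary is convex and $\lambda+3\mu+\sA+2\sB\neq0$. They also determine $\sC$ on the closure of $\{\nabla(\mu^2/\rho)\ne0\}$. They do not treat stability.

For the linear equation, uniqueness under simplicity or foliation conditions was proved in \cite{R00,R03,SUV,Z26}. Geometric conditions have recently been removed from the linear uniqueness theory with full data. The static problem was solved by OpenAI \cite{OAI} and by Diao and Durdiev \cite{DD}, and fixed frequency and finite time data are treated in \cite{DDDZ}. The stability obtained by this route is logarithmic \cite{DDs}. For scalar waves, H\"older or Lipschitz estimates for the metric are proved in \cite{SU05,BZ} under assumptions on the geodesics, while the general estimate in \cite{BKL} is doubly logarithmic.

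Since \cite{KLU18}, nonlinear interactions have been used to prove uniqueness. They also give H\"older estimates for lower order coefficients when the metric is known \cite{LLPT,CLZ}. Theorems \ref{small} and \ref{unstable} show that they can turn the recovery of the wavespeeds themselves from a severely ill-posed problem into a stable one.

The works \cite{dHUW,UZ21,UZ24,UZ26} use resonant interactions, in which the frequencies and wave vectors of three waves add up to zero. With trapping or a small aperture, the $P$- and $S$-rays that join a point to the measurement set may fill only narrow cones, and there may be no useful resonance. We use \emph{non-resonant} interactions instead. The three frequencies add up to zero but the wave vectors add up to some $\xi\ne0$, so the interaction detects the oscillation of the medium at $\xi$. In optics this effect is called quasi-phase matching \cite{ABDP}. Every $\xi$ can be produced from arbitrarily narrow cones.

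The resulting symbol is an algebraic function of the wave vectors. To show that it separates the six parameters, we continue it to another sheet and take a residue there. As is familiar for scattering amplitudes, the residue factors. One factor is the classical $P$-to-$P$ Born coefficient, see \cite{BB}. The other is a resonant coefficient, which cannot vanish identically because $\lambda+\mu>0$.

This gives an estimate for the derivative of the data, up to a compact error. We remove the error by a qualitative argument, which moves the measurements by unique continuation to a place where resonances are available. That argument uses a local form of the broken scattering idea of \cite{KLU10,UZ26} and the amplitude computation of \cite{UZ24,UZ26}. The passage from the linearized to the nonlinear estimate follows Stefanov and Uhlmann \cite{SU09}. Our constants come from compactness and are not explicit.

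The paper is arranged as follows. Section \ref{s:lin} computes the data and their derivative with respect to the medium, and Section \ref{s:beams} collects facts on elastic beams. Section \ref{s:nonres} contains the main estimate. Sections \ref{s:cont}--\ref{s:C} prove that the data map and its derivative are injective. Theorems \ref{main} and \ref{small} are proved in Section \ref{s:stab}, and Theorem \ref{unstable} in Section \ref{s:unst}.

\section{Second-order linearization and its derivative}\label{s:lin}
We treat the two measurement settings together. Integrals are over $(0,T)\times\Omega$ or $(0,T)\times\R^3$, and all forms are extended complex multilinearly. Put $e(u)=\frac12(\nabla u+\nabla^Tu)$ and
\begin{gather*}
Pu=\rho\partial_t^2u-\nabla\cdot\big(\lambda(\nabla\cdot u)I+2\mu e(u)\big),\\
Q(u,v)=\int\big(-\rho\,\partial_tu\cdot\partial_tv+\lambda(\nabla\cdot u)(\nabla\cdot v)+2\mu\,e(u):e(v)\big).
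\end{gather*}
The third derivative of $W$ at $\nabla u=0$ is the symmetric form
\begin{equation}\label{G}
\begin{split}
\cG(U_0,U_1,U_2)={}&\sum_{\rm cyc}\tr U_i\,\big((\lambda+\sB)\,U_j:U_l+\sB\tr(U_jU_l)\big)\\
&+\frac\sA4\tr(U_0U_1U_2+U_0U_2U_1)\\
&+\Big(\mu+\frac\sA4\Big)\sum_{\rm perm}\tr(U_iU_jU_l^T)+2\sC\prod_i\tr U_i.
\end{split}
\end{equation}
Whenever $i,j,l$ occur together, $\{i,j,l\}=\{0,1,2\}$. Define $N(u,v)$ by requiring $\int N(u,v)\cdot z=\int\cG(\nabla u,\nabla v,\nabla z)$ for all test fields $z$.

Let $E_+$ and $E_-$ be the inverses of $P$ with zero Cauchy data at $t=0$ and $t=T$ respectively, and with zero Dirichlet data if there is a boundary. Let $u_1,u_2$ be the forward linear waves generated by $f_1,f_2$, and let $u_0$ be the backward linear wave generated by $f_0$. Set
\[
w_0=E_+N(u_1,u_2),\qquad w_1=E_-N(u_0,u_2),\qquad w_2=E_-N(u_0,u_1).
\]
The mixed second derivative of the nonlinear solution is $-w_0$. Integration by parts, as in \cite{UZ21,UZ26}, shows that $\langle\Lambda'f_1,f_0\rangle$ and $\pm\langle\Lambda''(f_1,f_2),f_0\rangle$ equal
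\[
\cL=Q(u_1,u_0),\qquad\cT=\int\cG(\nabla u_0,\nabla u_1,\nabla u_2).
\]
The sign is $+$ for boundary data and $-$ for forces. We write $\cD=(\cL,\cT)$ and denote by $\|\cdot\|_r$ the norm used in \eqref{delta}.

The forms $Q$ and $\cG$ are linear in $m$. Let $\dot Q,\dot\cG$ be the same forms with $m$ replaced by a perturbation $\dot m$. The derivative $\dot u_i$ has zero Dirichlet data, and $Q(\dot u_i,z)=-\dot Q(u_i,z)$ for test fields $z$. Hence the derivative $\dot\cD=\dot\cD_m[\dot m]$ is given by
\begin{equation}\label{dot}
\dot\cL=\pm\dot Q(u_1,u_0),\qquad
\dot\cT=\int\dot\cG(\nabla u_0,\nabla u_1,\nabla u_2)-\sum_{i=0}^2\dot Q(u_i,w_i).
\end{equation}
For fixed $f_i$ these are pairings of $\dot m$ with smooth functions. On $\R^3$ we use \eqref{dot} to define $\dot\cD$ for distributions $\dot m$.

\begin{lemma}\label{taylor}
There are $r_0,j_0$ such that for $r\ge r_0$ and $m,\wt m\in\mathcal M$, with $\dot m=\wt m-m$,
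\[
\|\wt\cD-\cD\|_r\le C\|\dot m\|_{C^{j_0}},\qquad\|\wt\cD-\cD-\dot\cD_m[\dot m]\|_r\le C\|\dot m\|_{C^{j_0}}^2.
\]
\end{lemma}
\begin{proof}
The segment from $m$ to $\wt m$ consists of media. Along it, $P\dot u_i=-\dot Pu_i$ and $P\ddot u_i=-2\dot P\dot u_i$. Energy estimates, which lose a fixed number of derivatives, bound $u_i,\dot u_i,\ddot u_i$ in $C^1$ by $C$, $C\|\dot m\|_{C^{j_0}}$ and $C\|\dot m\|^2_{C^{j_0}}$ respectively when $\|f_i\|_{C^{r_0}}\le1$. Now apply Taylor's formula to $\cL$ and $\cT$.
\end{proof}

In Sections \ref{s:beams}--\ref{s:C} we work on $\R^3$ with forces.

\section{Elastic beams}\label{s:beams}
\subsection{Geometric optics}
A family of functions depending on a large parameter $\varrho$ is \emph{negligible} if it is $O(\varrho^{-\infty})$ with all derivatives. The operators $E_\pm$ preserve this property. A \emph{slowness} of type $\bullet$ is a vector $\eta$ with $|\eta|=1/c_\bullet$. Its \emph{polarizations} are the vectors $a\parallel\eta$ for type $P$ and $a\perp\eta$ for type $S$. With $\hat k=k/|k|$, the principal symbol of $P$ is
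\begin{equation}\label{symbol}
p(\omega,k)=\rho(c_P^2|k|^2-\omega^2)\,\hat k\otimes\hat k+\rho(c_S^2|k|^2-\omega^2)(I-\hat k\otimes\hat k).
\end{equation}

Let $\psi=\pm d_\bullet(\cdot,y)$, near a geodesic segment that avoids $y$ and its cut locus. The \emph{rays} are the integral curves of $\partial_t+c_\bullet^2\nabla\psi\cdot\nabla$. For $\omega\ne0$, the classical WKB construction \cite{KK,R00} gives
\[
U=e^{\ii\varrho\omega(\psi-t)}\big(\rho^{-1/2}A+\varrho^{-1}A_1+\cdots\big),
\]
with $PU$ negligible and with support in any prescribed thin tube of rays. Here $A$ is a polarization of $\nabla\psi$. If $\Pi$ is the orthogonal projection onto these polarizations, then
\begin{equation}\label{transport}
\Pi\big(2\partial_tA+2c_\bullet^2\nabla\psi\cdot\nabla A+\nabla\cdot(c_\bullet^2\nabla\psi)A\big)=0.
\end{equation}
This equation involves only $c_\bullet$. We may prescribe $A$ at one point, and we may multiply it by any function that is constant on rays.

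Suppose $y\in O$. Let $\chi(t)$ be a cutoff which vanishes where the tube is closest to $y$ and becomes $1$ before the tube leaves $O$. Then $f=[P,\chi]U$ is supported over $O$, and $\|f\|_{C^r}=O(\varrho^{r+1})$. Up to a negligible term, $E_\pm f=\chi U$ for as long as the construction is valid. We call $E_+f$ a \emph{forward beam} and $E_-f$ a \emph{backward beam}; the sign is that of $\psi$.

We use three standard facts.
\begin{enumerate}
\item[(a)] $E_+F$ is supported in the $P$-future of $\supp F$, that is, in the set of $(t,x)$ with $d_P(x,x')\le t-t'$ for some $(t',x')\in\supp F$.
\item[(b)] A sufficiently thin beam is negligible outside a given neighborhood of its central ray, continued as a geodesic, for all $t\in[0,T]$. This is propagation of singularities for systems of constant multiplicity \cite{Ta,De}.
\item[(c)] Let $F=e^{\ii\varrho\varphi}b$, with $\varphi$ real and $b$ a compactly supported classical symbol. If $p(\mathrm d\varphi)$ is invertible on $\supp b$, then $E_\pm F=e^{\ii\varrho\varphi}b'$ up to a negligible term. Here $b'$ is supported in $\supp b$ and has leading term $\varrho^{-2}p(\mathrm d\varphi)^{-1}b$.
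\end{enumerate}
These constructions depend smoothly on auxiliary parameters. Their estimates are uniform along a sequence of media converging in $C^\infty$.

\subsection{The resonant coefficient}
A \emph{resonant triple} consists of two $S$-slownesses $\eta_1,\eta_2$ and a $P$-slowness $\eta_0$ on the segment between them. For polarizations $a_1,a_2$ put
\[
V=\cG(\hat\eta_0\otimes\hat\eta_0,\,a_1\otimes\hat\eta_1,\,a_2\otimes\hat\eta_2),\qquad h=\tfrac12(1+\hat\eta_1\cdot\hat\eta_2).
\]
The quantity $h$ ranges over $[0,\kappa^2]$, where $\kappa=c_S/c_P<1$. Set
\begin{equation}\label{alphas}
\begin{gathered}
\alpha_1=\lambda+\sB,\qquad\alpha_2=2\mu+\tfrac12\sA,\qquad\alpha_3=\mu+\tfrac12\sA+\sB,\\
\text{so that}\quad\alpha_1+\alpha_2-\alpha_3=\lambda+\mu.
\end{gathered}
\end{equation}
The next computation is essentially that of \cite{UZ24,UZ26}.

\begin{lemma}\label{vertex}
Fix $\kappa$, and compute $V$ with arbitrary complex numbers $\lambda,\mu,\sA,\sB$. Suppose $V$ vanishes for all polarizations on two resonant triples with different $h$. Then $\alpha_1=\alpha_2=\alpha_3=0$. In particular, this cannot happen for the parameters of a medium.
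\end{lemma}
\begin{proof}
Take $\hat\eta_0=(1,0,0)$ and $\hat\eta_i=(\cos\phi_i,\sin\phi_i,0)$. Then $h=\cos^2\frac{\phi_1-\phi_2}2$. Resonance gives $\kappa^2\cos^2\frac{\phi_1+\phi_2}2=h$, so $\cos\phi_1\cos\phi_2=(1+\kappa^{-2})h-1$. For $a_1=a_2=(0,0,1)$, formula \eqref{G} yields
\begin{align*}
V&=\alpha_1\cos(\phi_1-\phi_2)+\alpha_2\cos\phi_1\cos\phi_2\\
&=-(\alpha_1+\alpha_2)+\big(2\alpha_1+(1+\kappa^{-2})\alpha_2\big)h.
\end{align*}
Since $\kappa\neq1$, we get $\alpha_1=\alpha_2=0$. For $a_i=(-\sin\phi_i,\cos\phi_i,0)$ it yields
\[
V=(\alpha_1+\alpha_2)(2h-1)^2-4\alpha_3h(1-h),
\]
so $\alpha_3=0$. For a medium this contradicts $\lambda+\mu>0$.
\end{proof}

\section{Non-resonant interactions and a high frequency estimate}\label{s:nonres}
Let $m,K,O,T$ be as in Theorem \ref{small}. Fix $x_0\in K$ and put $t_0=T/2$.

For each type $\bullet$, some minimizing geodesic of length less than $T/2$ joins $x_0$ to a point of $O$. It enters $O$ before its cut point. By continuity of the cut time, there are $L_\bullet<T/2$ and a nonempty open set $\Sigma_\bullet$ of slownesses at $x_0$ with the following property. The geodesic arriving at $x_0$ with slowness $\eta\in\Sigma_\bullet$, traced back for time $L_\bullet$, ends at a point $y(\eta)\in O$ strictly before its cut point. We shrink $\Sigma_P$ so that it is disjoint from $-\Sigma_P$.

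\subsection{Configurations and their symbols}
A \emph{configuration} consists of slownesses $\eta_i$ at $x_0$, polarizations $a_i$, and nonzero real numbers $\omega_i$ with $\omega_0+\omega_1+\omega_2=0$. We require $\eta_0$ to have type $P$, and $\eta_1,\eta_2$ to have a common type $\bullet$. Put
\[
k_i=\omega_i\eta_i,\qquad\xi=k_0+k_1+k_2,\qquad k_i'=k_i-\xi=-(k_j+k_l).
\]
We call $\xi$ the \emph{mismatch}. Let $\vartheta_i$ be the ray through $(t_0,x_0)$ with slowness $\eta_i$. It is taken for $0\le t\le t_0+L_P$ if $i=0$, and for $t_0-L_\bullet\le t\le T$ if $i=1,2$.

\begin{definition}
A configuration is \emph{admissible} if
\begin{enumerate}
\item[(i)] $-\eta_0\in\Sigma_P$, $\eta_1,\eta_2\in\Sigma_\bullet$ and $\eta_1\neq\eta_2$;
\item[(ii)] $p(\omega_i,k_i')$ is invertible for $i=0,1,2$;
\item[(iii)] $\vartheta_0$ meets neither $\vartheta_1$ nor $\vartheta_2$ at a time $t<t_0$.
\end{enumerate}
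\end{definition}

Define vectors $g_i$ and bilinear forms $\dot q_i$ by
\begin{gather*}
g_i\cdot b=\cG(b\otimes k_i',\,a_j\otimes k_j,\,a_l\otimes k_l),\\
\dot q_i(a,b)=-\dot\rho\,\omega_i^2\,a\cdot b+\dot\lambda(a\cdot k_i)(b\cdot k_i')+\dot\mu\big((a\cdot b)(k_i\cdot k_i')+(a\cdot k_i')(b\cdot k_i)\big).
\end{gather*}
The \emph{symbol} of the configuration is the linear form in $\dot m\in\mathbb C^6$ given by
\begin{equation}\label{S}
\cS(\dot m)=\dot\cG(a_0\otimes k_0,a_1\otimes k_1,a_2\otimes k_2)-\sum_{i=0}^2\dot q_i\big(a_i,\,p(\omega_i,k_i')^{-1}g_i\big).
\end{equation}

\begin{lemma}\label{kernel}
Take an admissible configuration with mismatch $\xi_0$. There are forces $f_i$, depending on $\varrho$ and on $\xi$ near $\xi_0$, with $\|f_i\|_{C^r}\le C\varrho^{r+1}$ and
\begin{equation}\label{osc}
\dot\cT=(\ii\varrho)^3\int\big(e^{\ii\varrho\Psi(x,\xi)}b(x,\xi,\varrho)+R(x,\xi,\varrho)\big)\cdot\dot m(x)\dd x.
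\end{equation}
Here $R$ is negligible, $\Psi$ is real, and $\nabla_x\Psi(x_0,\xi)=\xi$. The classical symbol $b$ has order zero and can be supported as close to $x_0$ as we wish. Its leading term at $(x_0,\xi_0)$ is a positive multiple of $\cS$.
\end{lemma}
\begin{proof}
We have $\xi=\omega_1(\eta_1-\eta_0)+\omega_2(\eta_2-\eta_0)$ and $\eta_1\cdot(\eta_1-\eta_0)\ne0$. Thus $\xi$ is a local coordinate for $(\omega_1,\eta_1)$ when $\eta_0,\eta_2,\omega_2$ are fixed. For the resulting configurations, let $u_1,u_2$ be thin forward beams with $\psi_i=d_\bullet(\cdot,y(\eta_i))$, and let $u_0$ be a thin backward beam with $\psi_0=-d_P(\cdot,y(-\eta_0))$. Give $u_i$ frequency $\omega_i$, central ray $\vartheta_i$, and leading amplitude $\chi_i(t)a_i$ over $x_0$, where $\chi_i\ge0$ and $\chi_i(t_0)=1$.

We first locate the intersections of the rays. The rays $\vartheta_1,\vartheta_2$ do not meet for $t<t_0$, since neither has reached its cut point. For $i=1,2$ and $\epsilon>0$, the $P$-future of $\vartheta_i(t_0+\epsilon)$ is disjoint from $\vartheta_0$. Otherwise some point of $\vartheta_0$ would be reached from $(t_0,x_0)$ by a second path of speed at most $c_P$, contrary to the uniqueness of the minimizing geodesic. With (iii), this shows that $\vartheta_0$ meets $\vartheta_1$ and $\vartheta_2$ only at $(t_0,x_0)$.

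By fact (b), and up to negligible terms, $N(u_0,u_1)$ and $N(u_0,u_2)$ are therefore WKB expressions supported near $(t_0,x_0)$. The same holds for $N(u_1,u_2)$, apart from a term supported near $\vartheta_1\cap\{t\ge t_0+\epsilon\}$. By fact (a), the contribution of that term to $w_0$ is supported where $u_0$ is negligible. It is polynomially bounded in $\varrho$, so it contributes only to $R$.

The local part of $N(u_j,u_l)$ has phase $\omega_j(\psi_j-t)+\omega_l(\psi_l-t)$. Its leading amplitude over $x_0$ is $(\ii\varrho)^3\chi_j\chi_lg_i$. By (ii) and fact (c), the corresponding part of $w_i$ has the same phase and support, with leading amplitude
\[
(\ii\varrho)^3\varrho^{-2}\chi_j\chi_l\,p(\omega_i,k_i')^{-1}g_i.
\]
Insert this in \eqref{dot}. Every term has the phase $\Psi=\sum\omega_i\psi_i$, which does not depend on $t$. Integration in $t$ gives \eqref{osc}, with leading term $\cS\int\chi_0\chi_1\chi_2\dd t$.
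\end{proof}

\subsection{Ellipticity}
\begin{proposition}\label{span}
For every $\xi\ne0$, the symbols of the admissible configurations with mismatch $\xi$ span the dual of $\mathbb C^6$.
\end{proposition}
\begin{proof}
Suppose that all these symbols annihilate $\dot m\in\mathbb C^6$. Fix $\eta_0\in-\Sigma_P$ with $\eta_0\cdot\xi\ne0$. We parametrize configurations by
\[
\zeta=\omega_1(\eta_1-\eta_0),\qquad\xi-\zeta=\omega_2(\eta_2-\eta_0),
\]
so that $k_1=\zeta+\omega_1\eta_0$ and $k_2=\xi-\zeta+\omega_2\eta_0$. In Steps 1--4 we take $\bullet=S$.

\emph{Step 1: four sheets.} The condition $c_S|k_1|=|\omega_1|$ reads
\[
(c_S^{-2}-c_P^{-2})\omega_1^2-2(\zeta\cdot\eta_0)\omega_1-|\zeta|^2=0.
\]
For $\zeta\ne0$ this equation has one root of each sign. Its reduced discriminant
\[
D(\zeta)=(\zeta\cdot\eta_0)^2+(c_S^{-2}-c_P^{-2})|\zeta|^2
\]
is a quadratic form of rank three, hence irreducible over $\mathbb C$. The equation for $\omega_2$ has discriminant $D(\xi-\zeta)$. This polynomial is irreducible too, and it is not proportional to $D(\zeta)$. So the two square roots generate an extension of $\mathbb C(\zeta)$ of degree four.

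The signs of $\omega_1,\omega_2$ give four sheets over $\R^3\setminus\{0,\xi\}$. By the preceding paragraph, a polynomial in $(\zeta,\omega_1,\omega_2)$ that vanishes on an open subset of one sheet vanishes on all four. Take $a_0=\eta_0$, and $a_i=k_i\times v_i$ with arbitrary constant vectors $v_1,v_2$. Then
\[
\Delta=\omega_0\prod_{i=0}^2\det p(\omega_i,k_i')\qquad\text{and}\qquad\Delta\,\cS(\dot m)
\]
are such polynomials.

\emph{Step 2: a pole.} Put $\omega_*=|\xi|^2/(2\eta_0\cdot\xi)$. Since $k_0'=\omega_0\eta_0-\xi$,
\begin{equation}\label{pole}
c_P^2|k_0'|^2-\omega_0^2=2c_P^2(\eta_0\cdot\xi)(\omega_*-\omega_0).
\end{equation}
Fix $\omega_0$ near $\omega_*$. The configurations in which $\omega_1,\omega_2$ have the same sign are given by
\[
k_1+k_2=-k_0',\qquad c_S(|k_1|+|k_2|)=|\omega_0|.
\]
As $0<c_S|k_0'|<|\omega_0|$, each of $k_1,k_2$ runs over an ellipsoid which is not a sphere. For $i=1,2$, the matrix $p(\omega_i,k_i')$ is singular only if $c|k_i-\xi|=c_S|k_i|$ with $c=c_S$ or $c=c_P$. These equations define a plane and a sphere.

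Hence, on a dense subset $\mathcal E$ of the ellipsoid with $\omega_0=\omega_*$, the only factor of $\Delta$ that vanishes is \eqref{pole}. Each point of $\mathcal E$ is a limit of configurations with $\Delta\ne0$. By Step 1, $\Delta$ vanishes on no open subset of any sheet. On $\mathcal E$ the triple $(k_0'/\omega_0,\eta_1,\eta_2)$ is resonant, and its parameter $h$ takes infinitely many values.

\emph{Step 3: admissible configurations.} Consider the sheet $\omega_1>0>\omega_2$. If $\eta_1\in\Sigma_S$ is fixed and $\omega_1\to\infty$, then $\eta_2\to\eta_1$. So $\eta_1,\eta_2\in\Sigma_S$ for all $\zeta$ in a nonempty open set $Z$.

Almost every $\zeta\in Z$ is admissible. Indeed, $\Delta\ne0$ almost everywhere by analyticity, and $\eta_1\ne\eta_2$ when $\zeta$ is not parallel to $\xi$. If (iii) fails for $\vartheta_i$, then $\eta_i$ lies in the image of the spatial projection of $\vartheta_0$ under the angular part of the $g_S$-polar coordinates at $x_0$. This smooth image of a curve is a null set in $\Sigma_S$, and the maps $\zeta\mapsto\eta_i$ are submersions.

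Thus $\Delta\,\cS(\dot m)=0$ on $Z$. By Step 1, $\cS(\dot m)=0$ on all four sheets, wherever $\Delta\ne0$.

\emph{Step 4: the residue.} Multiply \eqref{S} by $\omega_0-\omega_*$ and let the configuration tend to a point of $\mathcal E$. By \eqref{symbol} and \eqref{pole},
\[
\dot q_0(\hat k_0,\hat k_0')\,(g_0\cdot\hat k_0')=0\qquad\text{on }\mathcal E.
\]
The first factor is constant on $\mathcal E$. The second is a nonzero multiple of the resonant coefficient $V$ of the medium, so it does not vanish identically by Lemma \ref{vertex}. Hence the first factor is zero. Since $|k_0'|=|k_0|=|\omega_0|/c_P$, this says
\[
\dot\lambda-c_P^2\dot\rho\,z+2\dot\mu\,z^2=0,\qquad z=\hat k_0\cdot\hat k_0'=1-2(\hat\eta_0\cdot\hat\xi)^2.
\]
As $\eta_0$ varies, $z$ takes infinitely many values. Therefore $\dot\rho=\dot\lambda=\dot\mu=0$.

Only the first term of \eqref{S} now remains, and it vanishes on all four sheets. Let $\zeta\to\infty$ along a fixed direction on the sheet $\omega_1,\omega_2>0$. Then $\eta_1-\eta_0$ and $\eta_2-\eta_0$ become opposite in direction, and every resonant triple with $P$-slowness $\eta_0$ is a limit of this kind. Dividing by $|k_0||k_1||k_2|$ and using unit polarizations, we find that $V$, computed with $\dot m$, vanishes on all these triples. Lemma \ref{vertex} gives $\dot\sA=\dot\sB=0$.

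\emph{Step 5: three $P$-waves.} For $\bullet=P$, the coefficient of $\dot\sC$ in \eqref{S} is $2\prod(a_i\cdot k_i)$, which is nonzero for nonzero polarizations. So it suffices to find one admissible configuration of this type. Now
\[
\omega_1=-\frac{|\zeta|^2}{2\zeta\cdot\eta_0},\qquad\omega_2=-\frac{|\xi-\zeta|^2}{2(\xi-\zeta)\cdot\eta_0}.
\]
Condition (i) holds for large $\zeta$ in a suitable open cone. Condition (iii) always holds, because $\vartheta_1,\vartheta_2$ are unique minimizers for $t<t_0$.

By (i), the slownesses are pairwise distinct. The sum of two nonzero null covectors that are not proportional is never null, so $c_P|k_i'|\ne|\omega_i|$ once $\omega_0\neq0$. For $i=1,2$ and large $\zeta$ we have $c_S|k_i-\xi|<c_P|k_i|=|\omega_i|$. The remaining conditions, $\omega_0\ne0$ and $c_S|\omega_0\eta_0-\xi|\ne|\omega_0|$, exclude finitely many values of $\omega_0$. They can be met, because $\omega_0=-\omega_1-\omega_2$ is a rational function of $\zeta$ with poles on two distinct planes, hence nonconstant. Thus $\dot\sC=0$.
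\end{proof}

\subsection{The estimate}
\begin{proposition}\label{fredholm}
Let $s=3r+3$. For $\dot m\in H^{-s}$ supported in $K$,
\[
\|\dot m\|_{H^{-s}}\le C\|\dot\cD_m[\dot m]\|_r+C\|\dot m\|_{H^{-s-1}}.
\]
If $m_n\to m$ in $C^\infty$, the same holds at $m_n$ for large $n$, with $C$ independent of $n$. Every distribution supported in $K$ with $\dot\cD_m[\dot m]=0$ is smooth.
\end{proposition}
\begin{proof}
In Lemma \ref{kernel}, cut $b$ off to a small neighborhood of $\xi_0$ and put
\[
F_\varrho\dot m(\xi)=\varrho^{3/2}\int e^{\ii\varrho\Psi(x,\xi)}b\cdot\dot m\dd x.
\]
By \eqref{osc}, for every $N$,
\begin{equation}\label{Fbound}
\|F_\varrho\dot m\|_{L^2}\le C\varrho^{3r+2}\|\dot\cD\|_r+C_N\varrho^{-N}\|\dot m\|_{H^{-N}}.
\end{equation}
We have $\partial_\xi\nabla_x\Psi=I$ at $x_0$, and $b$ has small support. Hence $F_\varrho$ is uniformly bounded on $L^2$, and $F_\varrho^*F_\varrho$ is a semiclassical pseudodifferential operator with parameter $1/\varrho$, see \cite{Zw}. Its principal symbol is a nonnegative matrix. At $(x_0,-\xi_0)$ the associated Hermitian form is a positive multiple of $|\cS(\cdot)|^2$.

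By Proposition \ref{span} and compactness, a finite sum of such operators is elliptic on $K\times\{\frac12\le|\xi|\le2\}$. Let $\chi$ be a Littlewood--Paley cutoff supported in this annulus. The elliptic parametrix shows that $\|\chi(D_x/\varrho)\dot m\|_{L^2}$ is bounded by the right side of \eqref{Fbound} for large $\varrho$. Summing over dyadic $\varrho$ gives the estimate, and gives smoothness when $\dot\cD=0$.

For $m_n$ we use the same base points $y(\eta)$ and frequencies. There are finitely many beam families, all conditions imposed on them are open, and their phases and amplitudes converge. This gives the uniformity.
\end{proof}

\section{Continuation of the measurements}\label{s:cont}
We need injectivity of both $\cD$ and $\dot\cD$, and prove the two statements together. Let $m,K,O,T$ be as in Theorem \ref{small}. We consider two cases.
\begin{enumerate}
\item[(I)] $\wt m$ is a medium equal to $m$ outside $K$. The sign $\equiv$ means equality.
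\item[(II)] $\wt m=m+\varsigma\dot m$, where $\varsigma$ is a small parameter and $\dot m$ is real, smooth and supported in $K$. The sign $\equiv$ means equality of the values and of the first $\varsigma$-derivatives at $\varsigma=0$.
\end{enumerate}
The relation $\equiv$ is preserved by smooth substitutions and by differentiation in the other variables. In either case, $m\equiv\wt m$ at a point means that the two media coincide there.

\begin{proposition}\label{unique}
If $\cD\equiv\wt\cD$, then $m\equiv\wt m$.
\end{proposition}

We reduce this to a local statement, which is proved in Sections \ref{s:speeds}--\ref{s:C}.

\begin{proposition}\label{local}
Let $B$ be an open ball on which $m=\wt m$, and let $I$ be an open time interval. If $\cT\equiv\wt\cT$ for all forces supported in $I\times B$, then $m=\wt m$ near every $x_0\in\partial B$.
\end{proposition}

We use the unique continuation theorem of Eller, Isakov, Nakamura and Tataru \cite{EINT}. It states that a solution of $Pu=0$, with smooth time independent coefficients, vanishes near a smooth hypersurface if it vanishes on one side and the hypersurface is noncharacteristic for both wavespeeds. The following consequence is standard, but we include a proof of the form we need.

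\begin{lemma}\label{uc}
Let $O\subset D$ be open, and let $d(x)<\infty$ be the $g_S$-distance from $x\in D$ to $O$ along paths in $D$. Let $u$ be a smooth solution of $Pu=0$ in $\{x\in D,\ t<T-d(x)\}$. If $u$ vanishes over $O$ and for all sufficiently negative $t$, then $u=0$.
\end{lemma}
\begin{proof}
Let $\tau(x)$ be the smaller of $T-d(x)$ and $\inf\{t:(t,x)\in\supp u\}$. This function is lower semicontinuous. Take a small geodesic ball in $D$, with center $y$ and radius $a$. Let $\Theta$ be smooth on $[0,a)$, with $\Theta(0)=0$, $\Theta'>1$ and $\Theta\to\infty$ at $a$. Then $\tau+\Theta(d_S(\cdot,y))$ attains its minimum at some $x$.

If $x\ne y$, then $\tau(x)<\tau(y)-d_S(x,y)\le T-d(x)$, so $(\tau(x),x)\in\supp u$. But $u$ vanishes below the level set of $t+\Theta(d_S(\cdot,y))$ through this point, and that level set is noncharacteristic. This contradiction gives $x=y$. Varying $\Theta$, we see that $\tau$ is locally $1$-Lipschitz for $g_S$. Since $\tau=T$ on $O$, we obtain $\tau=T-d$.
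\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Suppose $\supp(m-\wt m)$ is nonempty. Let $d=d_S(\cdot,O)$ attain its minimum $\ell$ over this set at $x_0$. Then $0<\ell<T/2$, and $m=\wt m$ on $D=\{d<\ell\}$. We move the forces from $O$ into $D$ one at a time, using
\[
\cL=\langle u_1,f_0\rangle=\langle f_1,u_0\rangle,\qquad\cT=\langle w_i,f_i\rangle.
\]
Lemma \ref{uc} is applied to differences in case (I) and to $\varsigma$-derivatives in case (II).

Let $f_1,f_2$ be supported in $(0,T)\times O$. The lemma gives $u_i\equiv\wt u_i$, $i=1,2$, in $\{x\in D,\ t<T-d(x)\}$. The sources of $w_0$ and $\wt w_0$ then agree in this set, and the lemma gives $w_0\equiv\wt w_0$ there. So the data agree for $f_0$ supported in $(0,T-\ell)\times D$.

Fix such an $f_0$. The lemma with time reversed gives $u_0\equiv\wt u_0$ in $\{x\in D,\ t>d(x)\}$. Both waves vanish for $t\ge T-\ell$, so the sources of $w_1$ and $\wt w_1$ agree in this set. Hence $w_1\equiv\wt w_1$ there, and we may take $f_1$ supported in $(\ell,T)\times D$. For such $f_1$, duality gives $u_1\equiv\wt u_1$ in $(0,T-\ell)\times D$. The same argument now applies to $w_2$ and $f_2$.

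Thus $\cT\equiv\wt\cT$ for all forces in $(\ell,T-\ell)\times D$. Take a point close to $x_0$ on a shortest geodesic from $x_0$ to $\overline O$. The open geodesic ball centered there with $x_0$ on its boundary lies in $D$. It contains a Euclidean ball $B$ with $x_0\in\partial B$. Proposition \ref{local} now contradicts the choice of $x_0$.
\end{proof}

\section{Determination of the wavespeeds}\label{s:speeds}
We begin the proof of Proposition \ref{local}. Assume that $x_0=0$, that $0\in I$, and that the outer normal of $B$ at $0$ is $e_3$. Dilate time and space, so that $m(x)$ becomes $m(\epsilon x)$. As $\epsilon\to0$, both media tend locally in $C^\infty$ to the constant medium $m(0)$, and $I\times B$ exhausts $\{x_3<0\}$. We make all choices for the constant medium and then take $\epsilon$ small. On a fixed bounded set there are then no cut points.

Choose a resonant triple close to $(e_3/c_P,\,e_3/c_S,\,-e_3/c_S)$ with $h>0$, and polarizations for which $V\ne0$. This is possible by Lemma \ref{vertex}. There are frequencies $\omega_0=1$, $\omega_1$ and $\omega_2=-1-\omega_1$, all nonzero, with $\sum\omega_i\eta_i=0$. For $r_i>0$ put
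\begin{gather*}
y_0=-r_0\hat\eta_0,\qquad y_1=-r_1\hat\eta_1,\qquad y_2=r_2\hat\eta_2,\\
\psi_0=d_P(\cdot,y_0),\qquad\psi_1=d_S(\cdot,y_1),\qquad\psi_2=-d_S(\cdot,y_2),\qquad\Psi=\sum\omega_i\psi_i.
\end{gather*}
The points $y_i$ lie in $B$. In this section $u_0,u_1$ are forward beams and $u_2$ is a backward beam. This is only a relabeling, since $\cG$ is symmetric.

For the constant medium, $0$ is a critical point of $\Psi$, with Hessian
\[
\sum_i\pm\omega_i|\eta_i|r_i^{-1}(I-\hat\eta_i\otimes\hat\eta_i).
\]
The $\eta_i$ are not all parallel, so this matrix is positive definite for suitable real values of the $r_i^{-1}$. Its determinant, and the determinant of its restriction to $e_3^\perp$, are therefore nonzero polynomials in the $r_i^{-1}$. Fix $r_i>0$ for which neither vanishes.

Now let $(\omega_1,y_0,y_1,y_2)$ vary slightly, with $|y_0|=r_0$. Near $0$ the phase $\Psi$ has a unique critical point $x$, with critical value $\Phi$. Likewise $\wt\Psi$ has a critical point $\wt x$ and critical value $\wt\Phi$. The derivatives of $\nabla\Psi$ in $(\omega_1,y_0)$ span $\R(\eta_1-\eta_2)+\eta_0^\perp=\R^3$. So $(x,y_1,y_2)$ are also coordinates on the parameter space. We let them range over a product of balls, with $x=0$ included.

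Use thin beams with the same initial amplitudes in both media, so that the forces are the same. Stationary phase gives
\begin{equation}\label{sp}
\cT=\varrho^{3/2}e^{\ii\varrho\Phi}\big(J\rho^{-3/2}V+O(\varrho^{-1})\big),
\end{equation}
and likewise for $\wt\cT$. Here $\rho$ and $V$ are evaluated at the critical point. By \eqref{transport}, the factor $J\ne0$ and the polarizations in $V$ depend only on the wavespeeds near the rays and on the initial amplitudes. In case (II) the full expansion may be differentiated in $\varsigma$. Since $V\ne0$, comparison as $\varrho\to\infty$ gives, in both cases,
\begin{equation}\label{compare}
\Phi\equiv\wt\Phi,\qquad J\rho^{-3/2}V\equiv\wt J\wt\rho^{-3/2}\wt V.
\end{equation}
Once the first identity is known, the second holds for all polarizations.

Write $d=d_S$. Differentiating $\Phi\equiv\wt\Phi$ in the original parameters $y_1,y_2,\omega_1$ gives
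\begin{gather}
\nabla_y\wt d(\wt x,y_i)\equiv\nabla_yd(x,y_i),\qquad i=1,2,\label{b1}\\
\wt d(\wt x,y_1)+\wt d(\wt x,y_2)\equiv d(x,y_1)+d(x,y_2).\label{b2}
\end{gather}
Now regard $\wt x$ as a function of $(x,y_1,y_2)$, and let $Y$ be its derivative in a component of $y_2$. Differentiate \eqref{b1} with $i=1$. Differentiate also \eqref{b2}, using \eqref{b1} with $i=2$. We get
\[
\partial_x\nabla_y\wt d(\wt x,y_1)\,Y\equiv0,\qquad(\wt\eta_1-\wt\eta_2)\cdot Y\equiv0,
\]
where $\wt\eta_i=\nabla\wt\psi_i(\wt x)$. The first matrix has kernel $\R\wt\eta_1$, and $(\wt\eta_1-\wt\eta_2)\cdot\wt\eta_1\ne0$. Hence $Y\equiv0$. The same holds for derivatives in $y_1$. So $\wt x\equiv F(x)$ for a smooth map $F$, which is $C^1$-close to the identity.

By \eqref{b1}, $\wt d(F(x),y_1)\equiv d(x,y_1)+\beta(x)$ for some function $\beta$. The eikonal equation gives
\[
\wt c_S(F(x))^2\,\big|F'(x)^{-T}(\eta+\nabla\beta)\big|^2\equiv1.
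\]
This holds for $\eta=\nabla_xd(x,y_1)$ in an open subset of the sphere $|\eta|=1/c_S(x)$, and hence on the whole sphere. The odd and even parts in $\eta$ give
\[
\nabla\beta\equiv0,\qquad F'^TF'\equiv\big(\wt c_S(F)/c_S\big)^2I.
\]
If $x\in B$, the geodesics from the $y_i$ to $x$ stay in $B$ by transversality, so $F(x)=x$.

In case (I), Liouville's theorem says that the conformal map $F$ is a M\"obius transformation. It is therefore the identity. In case (II), $\partial_\varsigma F$ at $\varsigma=0$ is a conformal Killing field on a ball in $\R^3$. It is therefore a polynomial, and it vanishes on an open set. In both cases $F\equiv\mathrm{id}$, so $\wt c_S\equiv c_S$ near $0$ and $\wt\eta_1\equiv\eta_1$.

By \eqref{b2} we also have $\wt\eta_2\equiv\eta_2$. The critical point equations $\sum\omega_i\eta_i=0=\sum\omega_i\wt\eta_i$ then give $\wt\eta_0\equiv\eta_0$. Thus $\wt c_P\equiv c_P$ near $0$.

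\section{Determination of the density and two third order moduli}\label{s:density}
For $x$ close enough to $0$, the three rays stay in the set where the wavespeeds agree. Hence $\wt J\equiv J$, and the polarizations at $x$ agree. As $y_1,y_2$ vary with $x$ fixed, $h$ ranges over an interval.

Apply Lemma \ref{vertex} to the difference, or the $\varsigma$-derivative, of the parameters $\rho^{-3/2}(\lambda,\mu,\sA,\sB)$. By \eqref{compare},
\[
\rho^{-3/2}\alpha_i\equiv\wt\rho^{-3/2}\wt\alpha_i,\qquad i=1,2,3.
\]
By \eqref{alphas},
\[
\rho^{-3/2}(\alpha_1+\alpha_2-\alpha_3)=\rho^{-1/2}(c_P^2-c_S^2).
\]
So $\rho\equiv\wt\rho$. The wavespeeds then give $\lambda,\mu$, and $\alpha_1,\alpha_2$ give $\sB,\sA$. These five parameters coincide near $0$.

\section{Determination of the remaining modulus}\label{s:C}
Fix a large $R$, and use forces supported in $\{|t|<R,\ |x|<R,\ x\in B\}$. Decrease $\epsilon$ so that the first five parameters coincide wherever the resulting waves are nonzero for $|t|\le R$. The linear waves of the two media are then the same. Let $\mathfrak c$ be $\wt\sC-\sC$ in case (I) and $\dot\sC$ in case (II). Then
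\[
\int\mathfrak c\,(\nabla\cdot u_0)(\nabla\cdot u_1)(\nabla\cdot u_2)=0.
\]

Fix $x_1$ near $0$. Let $\gamma$ be the unit speed $P$-geodesic issuing from $-e_3$ with $\gamma(0)=x_1$. Take a forward beam $u_1$ along $\gamma$, put $u_2=\overline{u_1}$, and keep the backward wave $u_0$ fixed. Divide by $\varrho^2$ and let $\varrho\to\infty$. Then let the amplitude concentrate on the central ray. This gives
\[
\int\beta(t)\,(\nabla\cdot u_0)(t,\gamma(t))\dd t=0,
\]
where $\beta(t)$ is $\mathfrak c(\gamma(t))$ times a smooth positive function.

Put $H=\nabla_x(\beta(t)\delta_{\gamma(t)})$, which is bounded in $t$ with values in $H^{-3}$, and let $z=E_+H$. By the last identity, $z$ vanishes for $t<R$ over a small ball $O'\subset B$ centered at $e_1-e_3$.

Let $z_\phi,H_\phi$ be the convolutions in time with a test function $\phi$ of small support. They are smooth in $t$, and $Pz_\phi=H_\phi$. By ellipticity of the spatial part of $P$, the field $z_\phi$ has values in $H^{-1}_{\rm loc}$ and is smooth away from the curve $\gamma$. This curve is close to a segment of the $x_3$-axis. If $R$ is large enough, Lemma \ref{uc} in the complement of the curve gives $z_\phi=0$ near $(0,x_1)$, away from the curve.

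A smooth curve in $\R^3$ has zero capacity, so it supports no nonzero element of $H^{-1}$. Hence $z_\phi=0$ and $H_\phi=0$ near $(0,x_1)$. As $\phi$ is arbitrary, $\beta$ vanishes near $t=0$, and $\mathfrak c(x_1)=0$. This completes the proof of Proposition \ref{local}.\qed

\medskip
For boundary measurements we need the following variant.

\begin{lemma}\label{bdry}
Let $m,\wt m$ be media on $\R^3$ whose parameters $\rho,\lambda,\mu$ coincide outside $\Omega$. Let $B$ be a ball outside $\overline\Omega$, tangent to $\partial\Omega$ at $x_0$. Suppose that $\cT=\wt\cT$ for forces in $I\times B$, where the integrals defining $\cT,\wt\cT$ are restricted to $\Omega$. Then $m=\wt m$ in $\Omega$ near $x_0$.
\end{lemma}
\begin{proof}
We repeat the proof in case (I). Rays from the $y_i$ that end outside $\Omega$ stay outside $\Omega$, so there $\Psi$ and $\wt\Psi$ agree together with their gradients. If either of $x,\wt x$ is not in $\Omega$, uniqueness of the critical point gives $x=\wt x$ and $\Phi=\wt\Phi$.

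Otherwise both points are in $\Omega$, and the gradients of the phases do not vanish on $\partial\Omega$. Their restrictions to $\partial\Omega$ have nondegenerate Hessians, by the choice of the $r_i$. Integration by parts and stationary phase on $\partial\Omega$ show that the boundary contributes $O(\varrho)$ to $\cT$ and $\wt\cT$. So \eqref{sp} holds with $O(\varrho^{-1/2})$ in place of $O(\varrho^{-1})$, and \eqref{compare} follows.

Thus $\Phi=\wt\Phi$ for all parameters, and the rest of Section \ref{s:speeds} is unchanged. Section \ref{s:density} applies at points of $\Omega$. In the present section we take $\mathfrak c=1_\Omega(\wt\sC-\sC)$ and $x_1\in\Omega$; the argument only requires $\beta$ to be bounded.
\end{proof}

\section{Stable determination of all six parameters}\label{s:stab}
\begin{proposition}\label{linear}
Let $m,K,O,T$ be as in Theorem \ref{small}, let $m_n\to m$ in $C^\infty$, and let $s=3r+3$. There is $C$ such that, for all large $n$ and all $\dot m\in H^{-s}$ supported in $K$,
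\[
\|\dot m\|_{H^{-s}}\le C\|\dot\cD_{m_n}[\dot m]\|_r.
\]
\end{proposition}
\begin{proof}
Otherwise, along a subsequence, there are $\dot m_n$ with $\|\dot m_n\|_{H^{-s}}=1$ and $\|\dot\cD_{m_n}[\dot m_n]\|_r\to0$. We may assume that $\dot m_n\to\dot m$ in $H^{-s-1}$. Proposition \ref{fredholm} shows that $\dot m\ne0$.

For fixed forces the smooth kernels in \eqref{dot} converge in $C^\infty$, so $\dot\cD_m[\dot m]=0$. By Proposition \ref{fredholm}, $\dot m$ is smooth. Case (II) of Proposition \ref{unique}, applied to its real and imaginary parts, gives $\dot m=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Since $\delta_r$ decreases with $r$, we may assume $r\ge r_0$. As $\mathcal M$ is bounded in $C^\infty$, interpolation gives
\begin{equation}\label{interp}
\|m-\wt m\|_{C^j}\le C_{j,\theta}\|m-\wt m\|_{H^{-s}}^\theta
\end{equation}
for all $j$ and $\theta<1$. So it suffices to prove \eqref{lip}.

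Suppose that $\|\wt m_n-m_n\|_{H^{-s}}>n\,\delta_r(m_n,\wt m_n)$ for two sequences in $\mathcal M$. We may assume that both converge. By Lemma \ref{taylor} the limits have the same data, so they are equal by case (I) of Proposition \ref{unique}. Thus $\dot m_n=\wt m_n-m_n\to0$. Proposition \ref{linear}, Lemma \ref{taylor} and \eqref{interp} with $\theta=3/4$ give
\[
\|\dot m_n\|_{H^{-s}}\le C\delta_r(m_n,\wt m_n)+C\|\dot m_n\|_{H^{-s}}^{3/2}.
\]
This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The preceding proof uses interpolation, the linear estimate and uniqueness. We check each of them for boundary measurements.

\emph{Interpolation.} For smooth $v$ on $\overline\Omega$ we have
\[
\|v\|_{L^2(\Omega)}^2\le C\|1_\Omega v\|_{H^{-s}}\|v\|_{H^s(\Omega)}.
\]
On a bounded subset of $C^\infty(\overline\Omega)$ we also have $\|v\|_{C^j}\le C\|v\|_{L^2}^\theta$ for all $j$ and $\theta<1$. These two inequalities imply \eqref{interp}.

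\emph{The linear estimate.} Extend the media to $\R^3$ by applying a continuous linear extension operator, with supports in a fixed ball, to $\log\rho$, $\log\mu$, $\log(3\lambda+2\mu)$, $\sA$, $\sB$ and $\sC$. Put
\[
K=\overline\Omega,\qquad O=\{x:a<\operatorname{dist}(x,\Omega)<2a\}.
\]
For small $a$ we have $T>2\max_Kd_S(\cdot,O)$.

Waves $u_i$ generated by forces in $O$ solve the homogeneous equation in $\Omega$, so they are also generated by their traces on $\partial\Omega$. Mark the objects of the boundary value problem by a superscript $\Omega$. For the perturbation $1_\Omega\dot m$, formula \eqref{dot} gives
\[
\dot\cL=-\dot\cL^\Omega,\qquad\dot\cT=\dot\cT^\Omega-\sum_i\dot Q^\Omega(u_i,w_i-w_i^\Omega).
\]
The field $w_i-w_i^\Omega$ solves the homogeneous equation in $\Omega$ and has the same trace as $w_i$. It is a forward wave when $u_i$ is backward, and conversely. So each term in the sum is a value of $\dot\cL^\Omega$. By energy estimates for the traces, there is $r'$ depending only on $r$ with
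\[
\|\dot\cD_m[1_\Omega\dot m]\|_{r'}\le C\|\dot\cD^\Omega_m[\dot m]\|_r,
\]
uniformly for $m\in\mathcal M$. Proposition \ref{linear} now gives the linear estimate, with $s=3r'+3$.

\emph{Uniqueness.} Suppose that $m,\wt m$ have the same boundary data. By Rachele's theorem \cite[Theorem 1]{Rb}, $\Lambda'$ determines $\rho,\lambda,\mu$ and all their derivatives on $\partial\Omega$. So we can extend both media smoothly, with these three parameters equal outside $\Omega$.

Let $u$ be a wave for $m$ generated outside $\overline\Omega$. Replace it in $\Omega$ by the wave for $\wt m$ with the same trace. The tractions match because $\Lambda'=\wt\Lambda'$, so the result is $\wt u$. Thus $u=\wt u$ outside $\Omega$. By time reversal the same holds for backward waves. Since $\Lambda''=\wt\Lambda''$, the hypothesis of Lemma \ref{bdry} holds at every boundary point. Hence $m=\wt m$ in $\Omega$ near $\partial\Omega$.

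We may now take all six extended parameters equal outside $\Omega$. Then $\cD=\wt\cD$ for forces in $O$, and Proposition \ref{unique} gives $m=\wt m$.
\end{proof}

\section{Instability of the linear measurements}\label{s:unst}
We prove Theorem \ref{unstable} by hiding an oscillation in a direction that is not seen by reflection. See \cite{KRS} for a general study of such instabilities.

Choose coordinates so that $(x-y)\cdot e_3>0$ for all $x\in K$ and $y\in\overline O$. Fix a nonzero real $\chi\in C_c^\infty(K^\circ)$ and put $\phi=\chi\cos(\varrho x_1)$. Obtain $m^\pm$ from the constant medium by multiplying $\rho,\lambda,\mu$ by $e^{\pm\epsilon\phi}$. If $P$ and $\sigma_0$ are the operator and the linear stress of the constant medium, then
\[
P^\pm=e^{\pm\epsilon\phi}(P\mp\epsilon M),\qquad Mu=\sigma_0(u)\nabla\phi.
\]
The operator $e^{-t}E_+e^t$ is a Fourier multiplier on $\R^{1+3}$, bounded from $L^2$ to $H^1$. The operator $M:H^1\to L^2$ has norm $O(\varrho)$. Let $u=E_+f_1$ and $v=E_-f_0$, with $f_1,f_0$ supported in $(0,T)\times O$ and of $L^2$ norm at most $1$. For small $\epsilon\varrho$ the Neumann series converges and gives
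\[
\langle(\Lambda'_{m^+}-\Lambda'_{m^-})f_1,f_0\rangle=2\sum_{j\text{ odd}}\epsilon^j\big\langle M(E_+M)^{j-1}u,v\big\rangle.
\]
We claim that each pairing on the right is $O(\varrho^{-\infty})$, uniformly in $f_0,f_1$.

By causality we may multiply $u$ and $v$ by a cutoff in $C_c^\infty(\R\times K^\circ)$ which equals $1$ near $[0,T]\times\supp\chi$. Rays are straight lines, so the slownesses of all rays from $\overline O$ to $K$ lie in the interior of a compact set $\Gamma\subset\{\eta_3>0\}$. By propagation of singularities, and up to $O(\varrho^{-\infty})$ in $H^1$, the Fourier transforms of $e^{-t}u$ and $e^tv$ are then supported in
\[
\{k\in\omega\Gamma\}\cup\{|(\omega,k)|\le\sqrt\varrho\}\qquad\text{and}\qquad\{k\in-\omega\Gamma\}\cup\{|(\omega,k)|\le\sqrt\varrho\}
\]
respectively. With the same error we may truncate the Fourier transform of $\chi$ to frequencies $O(\sqrt\varrho)$.

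The conjugated operator $e^{-t}M(E_+M)^{j-1}e^t$ now preserves $\omega$ and changes $k$ by $l\varrho e_1+O(\sqrt\varrho)$, with $l$ odd. A nonzero contribution to the pairing requires
\[
l\varrho e_1+\omega(\eta+\eta')=O(\sqrt\varrho)\qquad\text{for some }\eta,\eta'\in\Gamma.
\]
The third component gives $\omega=O(\sqrt\varrho)$. The first then gives $l=0$ for large $\varrho$, which is impossible. This proves the claim.

It follows that, for every $N$,
\[
\|\Lambda'_{m^+}-\Lambda'_{m^-}\|_{L^2\to L^2}\le C_N\big(\varrho^{-N}+(\epsilon\varrho)^N\big).
\]
For $n\ge2$ take $\epsilon=\varrho_n^{-n}$, with $\varrho_n\ge n$ so large that the left side is at most $\epsilon^n$. Then $m_n^\pm$ converge in $C^\infty$ to the constant medium, while $\|m_n^+-m_n^-\|_{C^0}\ge c\epsilon$.\qed

\end{document}
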